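\documentclass[aps,floats]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Li}{\operatorname{Li}_2}

\begin{document}

\title{Arcsine laws and logarithmic scaling in the critical Dyson hierarchical Anderson model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Monthus and Garel [arXiv:1102.4701] have argued that the Dyson hierarchical Anderson model is critical when its non-random hoppings decay as $1/r$ with alternating signs. Here we derive rigorous scaling laws at this point, at any disorder strength, for a class of distributions that includes the box, Gaussian and Cauchy laws. We first prove that the renormalized on-site energies converge exponentially fast to a Cauchy law. We then show that the logarithmic profile of an eigenfunction converges to a Brownian motion, whose variance we compute in closed form. In a system of size $L$, an eigenfunction therefore occupies a region of size $L^{A}$, where the exponent $A$ is random and follows the arcsine law. The mean entropy grows as $\sqrt{\ln L}$ with an explicit amplitude, and the mean inverse participation ratios are of exact order $1/\sqrt{\ln L}$ for all $q>1$. In the infinite system, a wave packet travels a distance $T^{A}$ in a time $T$, and its return probability is of exact order $1/\sqrt{\ln T}$.
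\end{abstract}

\maketitle

\section{Introduction}

Since the work of Dyson \cite{dyson}, hierarchical models have served as examples where renormalization is an exact recursion. The version for Anderson localization, due to Bovier \cite{bovier}, combines random on-site energies with non-random hierarchical hoppings. When these hoppings decay as a summable power of the distance $r$, the spectrum is pure point. This was proved by Molchanov for Cauchy disorder \cite{molchanov}, extended by Kritchevski \cite{krit}, and obtained for bounded densities by von Soosten and Warzel \cite{vsw}. The latter also proved dynamical localization under an assumption on the renormalized densities, which they verified in special cases.

Criticality is expected for the marginal decay $1/r$ \cite{levitov,evers}. Monthus and Garel \cite{mg} observed that this decay is compatible with a bounded hopping operator if the signs alternate along the hierarchy. They showed that Cauchy laws are fixed points of the renormalization. They deduced the typical exponent $\alpha_{typ}=2$ of eigenfunctions from a scaling relation with the transmission. The attraction towards the fixed points, the multifractal spectrum and the level statistics were studied numerically. We know of no published rigorous analysis of this marginal case.

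Our aim is to determine the shape of the critical eigenfunctions and the resulting dynamics. Under the assumptions of section \ref{sec_def}, we prove the following, with $L=2^N$.

(i) The renormalized on-site energies converge to Cauchy laws, exponentially fast in total variation (Eq. \ref{conv}).

(ii) The logarithm of the weight of an eigenfunction, as a function of the logarithm of the distance, converges to a Brownian motion seen from its maximum (Eq. \ref{brown}). Its variance $\sigma^2$ is an explicit function of one angle (Eq. \ref{sigma}).

(iii) The size $\ell$ of an eigenfunction satisfies $\ln\ell/\ln L\Rightarrow A$, where $\Rightarrow$ denotes convergence in law and
\begin{equation}
\PP(A\le a)=\frac2\pi\arcsin\sqrt a ,\qquad 0\le a\le1 .
\label{arcsine}
\end{equation}

(iv) The mean entropy is asymptotic to $\sigma\sqrt{2N/\pi}$, and the mean inverse participation ratios are of order $N^{-1/2}$ for every $q>1$ (Eqs. \ref{entropy} and \ref{ipr}). The value $\alpha_{typ}=2$ is obtained directly, together with the law of its fluctuations (Eq. \ref{typical}).

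(v) The position $x$ of a wave packet on the time scale $T$ satisfies $\ln x/\ln T\Rightarrow A$, and the return probability is of order $(\ln T)^{-1/2}$ (Eqs. \ref{spread} and \ref{return}).

Powers of $\ln L$ have been found by perturbative and numerical methods in models with random hoppings \cite{orc,chen}. In the ensembles of Ref. \cite{chen} the exponent depends on $q$ and on the coupling, whereas here it is universal. A link between critical eigenfunctions and branching random walks was pointed out in Ref. \cite{fkw} for the approximate Levitov recursion. Brownian profiles, with a drift and on a linear scale, are known for one-dimensional Schr\"odinger operators \cite{shape}.

Section \ref{sec_model} defines the model and reduces the renormalization to a recursion without parameters. Section \ref{sec_cauchy} studies its Cauchy fixed points, and section \ref{sec_conv} proves that they are attractive. Section \ref{sec_rep} expresses eigenfunctions through a Markov chain, and section \ref{sec_stat} derives their statistics. Wave packets are treated in section \ref{sec_dyn}, and the limits of weak and strong disorder in section \ref{sec_limits}. We conclude in section \ref{sec_concl}.

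\section{Dyson hierarchical model with alternating hoppings}
\label{sec_model}

\subsection{Definition of the model}
\label{sec_def}

The sites are $x=1,2,\dots$, and a block of generation $n$ is a set $\{j2^n+1,\dots,(j+1)2^n\}$. Let $n(x,x')$ be the first generation in which $x$ and $x'$ share a block. In units where $V_1=1$, the critical model of Ref. \cite{mg} is
\begin{equation}
H(x,x)=\epsilon_x,\qquad H(x,x')=(-1/2)^{n(x,x')-1}\quad (x\ne x').
\end{equation}
We write $H_B$ for the restriction to a block $B$, and $H_N$ for the restriction to $\Lambda_N=\{1,\dots,2^N\}$. Let $\varphi_B$ be the normalized constant vector on $B$, let $P_B$ be its projector, and let $\mathcal P_n$ be the sum of the $P_B$ of generation $n$. The hopping operator equals $-1+3\sum_{k\ge1}(\mathcal P_{2k-1}-\mathcal P_{2k})$, so its spectrum is $\{-1,2\}$.

The $\epsilon_x$ are independent, with a common density $p(\epsilon)\le C/(1+\epsilon^2)$. We call an energy $E$ \emph{admissible} if $p$ is bounded below by a positive constant on some interval inside $(E-2,E+1)$ and on some interval outside it. Admissible energies form an open set. For the Cauchy and Gaussian laws, all energies are admissible. For the box law on $[-W/2,W/2]$, they are those with $|E+1|<W/2$ or $|E-2|<W/2$, which covers the spectrum up to at most four points.

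All energies below are admissible. The positive constants $c,C$ may change from line to line, and are uniform on compact sets of admissible energies.

\subsection{Exact renormalization procedure}

For a block $B$ of generation $n$ with halves $B',B''$, the operator $\hat H_B=H_B-(-1)^nP_B$ satisfies
\begin{equation}
\hat H_B=\hat H_{B'}\oplus\hat H_{B''}-3(-1)^nP_B .
\end{equation}
By the rank-one formula, $g_B=\langle\varphi_B|(\hat H_B-E)^{-1}|\varphi_B\rangle$ obeys $1/g_B=2/(g_{B'}+g_{B''})-3(-1)^n$. In the variable $y_B=1+3(-1)^ng_B$ this becomes
\begin{equation}
y_B=\frac{2}{y_{B'}+y_{B''}},\qquad y_{\{x\}}=\frac{\epsilon_x+2-E}{\epsilon_x-1-E}.
\label{rg}
\end{equation}
At fixed $E$, no denominator vanishes, almost surely. The renormalized on-site energy of Ref. \cite{mg} is
\begin{equation}
\epsilon_B=E+\frac1{\langle\varphi_B|(H_B-E)^{-1}|\varphi_B\rangle}=E+(-1)^n\,\frac{y_B+2}{y_B-1},
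\label{epsB}
\end{equation}
and $y_B=-2$ is the eigenvalue condition for $H_B$. We denote by $\mu_n$ the law of $y_B$ in generation $n$.

\section{Properties of the Cauchy fixed points}
\label{sec_cauchy}

\subsection{Markov chain along a line of blocks}

Let $\nu_w$ be the Cauchy law of center $\re w$ and width $|\im w|$, with $\nu_w=\delta_w$ for real $w$. Real M\"obius maps act directly on $w$. The parameters of independent variables add, when taken in the same half-plane. Eq. \ref{rg} thus maps $\nu_\zeta$ to $\nu_{1/\zeta}$.

Suppose that one input has the fixed value $x$ and all others have law $\nu_\zeta$. After $k$ steps, the output is Cauchy with parameter $\zeta^{(-1)^k}v_k$, where $v_0=x/\zeta$ and $v_k=2/(1+v_{k-1})$. The solution is
\begin{equation}
v_k(x)=\frac{1-(-1/2)^{k-1}\omega}{1-(-1/2)^{k}\omega},\qquad \omega=\frac{x-\zeta}{x+2\zeta}.
\label{vk}
\end{equation}
Since $\omega$ is bounded, $|v_k-1|\le C2^{-k}$ for large $k$, uniformly in $x$.

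In the rest of this section $\zeta=e^{i\theta}$, with $\theta$ in a compact subset of $(0,\pi)$. Then $\nu\equiv\nu_\zeta=\nu_{1/\zeta}$ is invariant for the chain
\begin{equation}
x_k=\frac2{x_{k-1}+z_k},\qquad z_k\ \text{independent with law }\nu .
\label{chain}
\end{equation}
Let $Q$ be its kernel. The two-step parameter $2/[2/(x+\zeta)+1/\zeta]$ stays in a compact set of non-real numbers, so
\begin{equation}
c\,\nu\le Q^2(x,\cdot)\le C\nu\qquad\text{for all }x .
\label{mix}
\end{equation}
The chain therefore forgets its initial value exponentially fast. The time-reversed kernel $Q^*$ also satisfies Eq. \ref{mix}.

\subsection{Exact variance}

Consider $s_n=\sum_{k=1}^n\ln x_k^2$. Since $\int\ln|x|\,d\nu_w=\ln|w|$, its stationary drift vanishes. The product of the $v_k$ telescopes, which gives
\begin{equation}
\sum_{k\ge1}\EE[\ln x_k^2\,|\,x_0=x]=2\ln|1-\omega|=2\ln\frac3{|x+2\zeta|}.
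\label{poisson}
\end{equation}
Hence
\begin{equation}
M_n=s_n-2\ln\frac{|x_n+2\zeta|}{|x_0+2\zeta|}\quad\text{is a martingale, with}\quad
M_n-M_{n-1}=2\ln\frac{|x_{n-1}+2\zeta|}{|x_{n-1}+z_n+\bar\zeta|}.
\label{mart}
\end{equation}
These increments are not constant, and their modulus is at most $C+2\ln(1+|z_n|)$. Let $\sigma^2>0$ be their stationary variance.

Donsker's theorem holds for martingales with stationary, ergodic, square-integrable increments \cite{bill}. Thus $s_{\lfloor tn\rfloor}/(\sigma\sqrt n)$ converges to a standard Brownian motion $\mathcal B(t)$. By Eq. \ref{mix}, the same holds for any starting point, uniformly on bounded sets.

Summing the covariances with Eq. \ref{poisson} gives $\sigma^2=4J(0)-8J(-2\zeta)$, where $J(a)=\int\ln|x|\ln|x-a|\,d\nu$. Under $\nu$, the variable $\xi=(x-\zeta)/(x-\bar\zeta)$ is uniform on the unit circle. For $\im a\le0$,
\begin{equation}
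\ln\frac{x-a}{\zeta-a}=\sum_{k\ge1}\frac{1-b_a^k}{k}\,\xi^k,\qquad b_a=\frac{\bar\zeta-a}{\zeta-a}.
\end{equation}
Here $b_0=e^{-2i\theta}$ and $b_{-2\zeta}=(2+e^{-2i\theta})/3$. Parseval's identity gives $J(a)=\frac12\re\sum_k(1-e^{2ik\theta})(1-b_a^k)/k^2$. With $\Li(b)=\sum_kb^k/k^2$, we obtain
\begin{equation}
\sigma^2(\theta)=4\re\left[\Li\Big(\frac{2+e^{2i\theta}}3\Big)-\Li\Big(\frac{1+2e^{2i\theta}}3\Big)\right].
\label{sigma}
\end{equation}

\subsection{Probability to remain in a strip}

Let $\phi(w)=(1-w^2/r^2)_+^2$ with $r$ large. Let $\xi$ be an increment of $M$, conditioned on the past. For $|w|<r$,
\begin{equation}
\EE\,\phi(w+\xi)\ge(1-Cr^{-2})\,\phi(w)-Ce^{-cr}.
\end{equation}
For $|w|\le0.9r$ this follows from Taylor's formula, since $\phi(w)\ge c$ and $|\phi''|\le Cr^{-2}$. For $w>0.9r$, the function $\phi$ is convex on $[0.6r,\infty)$, so it lies above its tangent at $w$ there. Jumps larger than $0.3r$ contribute at most $Ce^{-cr}$. The case $w<-0.9r$ is symmetric.

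Iterating with $r=n^{3/8}$, we get for large $n$ and any starting point
\begin{equation}
\PP\Big(\max_{k\le n}|M_k|<n^{3/8}\Big)\ge e^{-Cn^{1/4}}.
\label{strip}
\end{equation}

\subsection{Persistence below a moving barrier}

Let $x_k^*$ be the stationary reversed chain, and let $s_n^*=\sum_{k=1}^n\ln (x_k^*)^2$. Fix $\beta=2/5$. We need the following bounds, for all $u\ge1$ and for some constant $u_0$:
\begin{eqnarray}
\PP\big(s_k^*\le u+k^\beta\ \text{ for }1\le k\le n\big)&\le& Cu/\sqrt n, \label{pers1}\\
\PP\big(s_k^*\le u_0-3k^\beta\ \text{ for }1\le k\le n\big)&\ge& c/\sqrt n. \label{pers2}
\end{eqnarray}
Bounds of this type are known for independent increments \cite{pp}, and for Markov walks with a fixed barrier \cite{gll}. We give a direct proof.

By Eq. \ref{mix}, the function $h=\sum_{j\ge1}Q^{*j}\ln x^2$ has moments of all orders under $\nu$. The process $M_n^*=s_n^*+h(x_n^*)-h(x_0^*)$ is a martingale. Its increments $\xi_j$ depend on $(x_{j-1}^*,x_j^*)$ and have variance $\sigma^2$. The variable $Z=\sup_{j\ge0}(|\ln(x_j^*)^2|+|h(x_j^*)|-j^\beta)$ has bounded mean.

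Let $\tau$ be the first time at which the condition in Eq. \ref{pers1} fails, and put $\tau_n=\min(\tau+2,n)$. The event $\{\tau_n\ge j\}$ is decided at time $j-3$. Eq. \ref{mix} and Burkholder's inequality therefore give
\begin{equation}
\EE(M^*_{\tau_n})^2=\sum_j\EE[\xi_j^2;\tau_n\ge j]\ge c\,\EE\tau_n,\qquad
\EE(M^*_{\tau_n})^4\le C\sum_{i\le j\le n}\EE[\xi_i^2\xi_j^2;\tau_n\ge i]\le Cn\,\EE\tau_n .
\end{equation}
By H\"older's inequality, $\EE|M^*_{\tau_n}|\ge c\,\EE\tau_n/\sqrt n$. On the other hand, $M^*_{\tau_n}$ has mean zero and is at most $u+C(\tau_n^\beta+Z)$. Hence
\begin{equation}
\sqrt n\;\PP(\tau+2\ge n)\le C\,(u+\EE\tau_n^\beta).
\end{equation}
Put $\Theta=\max_{j\le n}\sqrt j\,\PP(\tau+2\ge j)$. Then $\EE\tau_n^\beta\le\sum_jj^{\beta-1}\min(1,\Theta/\sqrt j)\le C\Theta^{2\beta}$, so $\Theta\le C(u+\Theta^{2\beta})$. Since $2\beta<1$, we get $\Theta\le Cu$, which proves Eq. \ref{pers1}.

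Now let $\tau$ be the first failure in Eq. \ref{pers2}. Eq. \ref{pers1} gives $\EE\tau^\beta\le Cu_0^{2\beta}$ and $\EE\min(\tau+2,n)\le Cu_0\sqrt n$. We also have $u_0-M_\tau^*\le C(\tau^\beta+Z)$. For large $u_0$, optional stopping yields
\begin{equation}
\EE[u_0-M_n^*;\tau>n]=u_0-\EE[u_0-M_\tau^*;\tau\le n]\ge u_0/2 .
\end{equation}
By the Cauchy--Schwarz inequality, $u_0^2/4\le\PP(\tau>n)\,(u_0^2+Cu_0\sqrt n)$, which proves Eq. \ref{pers2}.

\section{Convergence of the renormalized on-site energies}
\label{sec_conv}

We now return to a general density $p$. The norm $\|\cdot\|$ of a measure is its total variation.

\subsection{Appearance of a Cauchy component}

Let $U_n$ be the set of points near which the density of $\mu_n$ is bounded below. If $a,b\in U_n$ and $a+b\ne0$, then $2/(a+b)\in U_{n+1}$. Pairing this point with itself gives $(a+b)/2\in U_{n+2}$.

Admissibility provides points $a<0<b$ in $U_0$. After a small change of $a$, the point $0$ is a dyadic convex combination of $a$ and $b$. Repeated bisection then produces two opposite points in some $U_n$. The density of $\mu_{n+1}$ is thus at least $c/y^2$ for large $|y|$. The sum of two such variables has density at least $c/(1+y^2)$ on the whole line, and inversion preserves this property. Hence there are $n_0$ and $\kappa_n>0$, locally uniform in $E$, such that
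\begin{equation}
\mu_n\ge\kappa_n\,\nu_i\qquad(n\ge n_0).
\label{component}
\end{equation}

\subsection{Flow of the Cauchy parameters}

We use mixtures of Cauchy laws, as in Ref. \cite{krit}, and a convex function of the hyperbolic distance, as in Ref. \cite{fhs}. By Eq. \ref{component}, $\mu_{n_0}=\EE\,\nu_w$, where $w=i$ with probability $\kappa_{n_0}$ and $w$ is real otherwise. The representation $\mu_n=\EE\,\nu_w$ persists if the parameters evolve in the closed upper half-plane by
\begin{equation}
w=2\big/\,\overline{w'+w''},
\end{equation}
with $w',w''$ independent. The probability that $w$ is real is squared at each step.

Put $a(w)=1/\im w$, $b(w)=|w|^2/\im w$ and $\Gamma=a+b$, all infinite on the real axis. The functions $a$ and $b$ are convex, and they are exchanged by $w\mapsto1/\bar w$. The function $\Gamma$ is strictly convex and has compact sublevel sets. With obvious notation,
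\begin{equation}
a(w)\le\frac{b'+b''}2,\qquad b(w)\le\min\Big(\frac{a'+a''}2,\,2a',\,2a''\Big).
\end{equation}
Consider two steps, starting from the pairs $(w_1,w_2)$ and $(w_3,w_4)$. Then
\begin{equation}
\Gamma(w)\le\frac14\sum_{j=1}^4\Gamma(w_j)-\frac\Delta2,\qquad
\Delta=\frac{\Gamma(w_1)+\Gamma(w_2)}2-\Gamma\Big(\frac{w_1+w_2}2\Big).
\end{equation}
Moreover $a(w)\le a(w_2)+a(w_3)$ and $b(w)\le b(w_3)+b(w_4)$. So $\Gamma(w)\le\Gamma(w_2)+\Gamma(w_3)+\Gamma(w_4)$, whatever $w_1$ is.

Choose a generation $n_1$ and a number $K$ with $\PP(\Gamma>K)\le1/12$. Call a block of generation $n_1$ good if $\Gamma\le K$. Call a block of generation $n_1+2k$ good if at least three of its quarters are good. Let $\delta_k$ be the probability of not being good, and let $\gamma_k=\EE[\Gamma;\text{good}]$. The inequalities above give
\begin{equation}
\delta_{k+1}\le6\delta_k^2,\qquad
\gamma_{k+1}\le(1+12\delta_k)\gamma_k-\tfrac12\,\EE[\Delta;\text{four good quarters}].
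\end{equation}
Thus $\sum\delta_k<\infty$, the $\gamma_k$ are bounded, and the last expectation tends to zero. The laws of $w$ are therefore tight in the open half-plane. By strict convexity, the difference of two independent copies tends to zero in probability. Along a subsequence, $w$ converges to a non-real constant, and $\mu_n$ converges in total variation to a Cauchy law.

\subsection{Exponential convergence}

Suppose that $\mu_n=\nu_\zeta+\delta$, with $\zeta$ in a compact set of non-real numbers. For even $k$, the law $\mu_{n+k}$ is multilinear in its $2^k$ inputs, so Eq. \ref{vk} gives
\begin{equation}
\mu_{n+k}=\nu_\zeta+2^k\int\nu_{\zeta v_k(x)}\,\delta(dx)+O_k(\|\delta\|^2).
\end{equation}
The map $w\mapsto\nu_w$ is smooth in total variation, $\delta$ has total mass zero, and $|v_k-1|\le C2^{-k}$. A Taylor expansion yields
\begin{equation}
\|\mu_{n+k}-\nu_{\zeta+d}\|\le C2^{-k}\|\delta\|+C_k\|\delta\|^2,\qquad
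d=2^k\zeta\int(v_k-1)\,d\delta,\qquad |d|\le C\|\delta\| .
\end{equation}
Taking first $k$ large and then $\|\delta\|$ small makes the error at most $\|\delta\|/2$. The previous subsection provides a generation from which this step can be iterated, and the shifts $d$ are then summable. Each intermediate generation at most doubles the error.

In conclusion, for every admissible $E$ there is a non-real $\zeta(E)$ such that
\begin{equation}
\|\mu_{2n}-\nu_{\zeta(E)}\|+\|\mu_{2n+1}-\nu_{1/\zeta(E)}\|\le Ce^{-cn}.
\label{conv}
\end{equation}
At fixed $n$, the law $\mu_n$ is continuous in $E$ in total variation. The iteration can thus start at the same generation for nearby energies, so the constants are locally uniform and $\nu_{\zeta(E)}$ is continuous in $E$. By Eq. \ref{epsB}, the energies $\epsilon_B$ converge to Cauchy laws at the same rate. This proves the attraction observed numerically in Ref. \cite{mg}.

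The relevant parameter is the angle
\begin{equation}
\theta(E)=|\arg\zeta(E)|=\pi\lim_{n\to\infty}\mu_n\big((-\infty,0)\big)\in(0,\pi),
\end{equation}
and $\sigma$ will always mean $\sigma(\theta(E))$. From now on we multiply $y_B$ by $\lambda^{-(-1)^n}$, where $\lambda=|\zeta(E)|$. This preserves the recursion, and the rescaled laws satisfy $\|\mu_n-\nu\|\le Ce^{-cn}$.

\subsection{Uniform regularity}

Suppose that the density of $\mu_n$ is at most $K\min(1,y^{-2})$. Then the mean of two copies has density at most $4K\min(1,y^{-2})$, and so does its inverse. Such a bound holds for $n=0$ by the assumption on $p$. Combining this with Eq. \ref{conv}, we get for all blocks, all real $x$ and $0<\delta\le1$
\begin{equation}
\PP(|y_B-x|\le\delta)+\PP(|y_B|\ge1/\delta)\le C\min(4^n\delta,\ \delta+e^{-cn})\le C\delta^{c}.
\label{holder}
\end{equation}

\section{Renormalization procedure for the eigenfunctions}
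\label{sec_rep}

\subsection{Eigenfunction seen from a marked site}

We use the Wegner and Minami estimates in the form of Ref. \cite{cgk}. Add the potential $\epsilon_x$ to any fixed Hermitian matrix of size $L$. Then the number $\mathcal N_J$ of eigenvalues in an interval $J$ satisfies
\begin{equation}
\EE\mathcal N_J\le\|p\|_\infty L|J|,\qquad \EE\,\mathcal N_J(\mathcal N_J-1)\le(\|p\|_\infty L|J|)^2 .
\label{wm}
\end{equation}
In particular, the eigenvalues $E_j$ of $H_N$ are almost surely simple. Let $\psi_j$ be real normalized eigenfunctions.

We use the change of variables behind the Kunz--Souillard method \cite{ks,shape}. Write the Green function at site $1$ as $1/(\epsilon_1-E-\Sigma(E))$. Given the other on-site energies, $E$ is an eigenvalue when $\epsilon_1$ equals $\hat\epsilon=E+\Sigma(E)$. The corresponding eigenfunction $\psi$ satisfies $d\hat\epsilon/dE=1+\Sigma'(E)=1/\psi(1)^2$. For $F\ge0$, it follows that
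\begin{equation}
\EE\sum_j\psi_j(1)^2F(E_j,\psi_j)=\int dE\,\rho_N(E)\,\langle F\rangle,\qquad
\langle F\rangle\equiv\frac{\EE[p(\hat\epsilon)F(E,\psi)]}{\rho_N(E)},\qquad \rho_N(E)=\EE\,p(\hat\epsilon).
\label{palm}
\end{equation}
The symmetries of the binary tree act transitively on the sites. So $\rho_N$ is the density of states, and $\langle\cdot\rangle$ is the usual average over eigenfunctions at energy $E$. It comes with a marked site, drawn with probability $\psi(x)^2$ and relabelled as site $1$.

\subsection{Weights of the shells}

Shell $n$ is $\Lambda_n\setminus\Lambda_{n-1}$, a block of generation $n-1$. Let $m_n$ be the sum of $\psi(x)^2$ over this shell, and let $m_0=\psi(1)^2$. For any block, define
\begin{equation}
D_B=\frac1{|B|}\sum_{x\in B}\Big|\frac{\partial y_B}{\partial\epsilon_x}\Big|,\qquad\text{so that}\qquad
D_B=\frac{y_B^2}4\,(D_{B'}+D_{B''}).
\label{D}
\end{equation}
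Let $(z_n,D_n)$ be the values of $(y_B,D_B)$ on shell $n$. Under $\PP$, these pairs are independent. We put $\eta_n=-2/y_{\Lambda_n}$ and read Eq. \ref{rg} from the top down:
\begin{equation}
\eta_{n-1}=\frac2{\eta_n+z_n}.
\label{eta}
\end{equation}
This is again the recursion of Eq. \ref{chain}. The eigenvalue condition fixes $\eta_N=\lambda^{(-1)^N}$, and $\eta_0$ determines $\hat\epsilon$. Adding a real multiple of $P_{\Lambda_N}$ to $H_N$ changes only the deterministic value of $\eta_N$. Unless stated otherwise, $\eta_N$ lies in a bounded set.

Since $\psi\propto(\hat H_{\Lambda_N}-E)^{-1}\varphi_{\Lambda_N}$, we have $\psi(x)^2\propto|\partial y_{\Lambda_N}/\partial\epsilon_x|$. Put $X_0=-\ln D_{\{1\}}$, $X_k=\ln\eta_k^2$ for $k\ge1$, and $S_n=X_0+\dots+X_n$. The chain rule gives
\begin{equation}
\frac{m_n}{m_0}=e^{S_{n-1}}D_n,\qquad
\frac1{m_0}=1+\sum_{n=1}^Ne^{S_{n-1}}D_n=e^{S_N}D_{\Lambda_N}.
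\label{weights}
\end{equation}
The absence of drift in $S_n$ is the origin of all the scaling laws below.

By Eq. \ref{conv}, we can attach to each shell a variable $\tilde z_n$ of law $\nu$, independently for different shells, with $\PP(z_n\ne\tilde z_n)\le Ce^{-cn}$. We write $\tilde\eta_n$ and $\tilde X_n$ for the chain driven by the $\tilde z_n$ from $\tilde\eta_N=\eta_N$.

\subsection{A priori bounds}

Apply Eq. \ref{holder} to $z_{k+1}$ and $z_{k+2}$. For $k=0$, use also $D_{\{1\}}=[1+\lambda(\eta_1+z_1)]^2/(3\lambda)$. We obtain, for $k\ge0$ and for any set $\mathcal I$ of indices up to $N-2$,
\begin{equation}
\EE[e^{c|X_k|}\,|\,\eta_{k+2}]\le C,\qquad \EE\exp\Big(c\sum_{k\in\mathcal I}|X_k|\Big)\le C^{|\mathcal I|}.
\label{expmom}
\end{equation}
The second bound follows from the first by separating even and odd indices. The first also holds given $\eta_{k+1}$ in a bounded set. The same proof applies to $\ln y_B^2$ along any ascending line of blocks.

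Next, for $k\ge n_0+2$ and every value of $\eta_k$,
\begin{equation}
\PP\big(p(\hat\epsilon)\ge c\,|\,\eta_k\big)\ge c,\qquad \EE[p(\hat\epsilon)\,|\,\eta_k]=\rho_N(E)+O(e^{-ck}).
\label{pos}
\end{equation}
Indeed, by Eqs. \ref{component} and \ref{mix}, the conditional law of $\eta_{n_0}$ is at least $c\nu$. With probability at least $1/2$, the independent M\"obius map $\eta_{n_0}\mapsto\hat\epsilon$ lies in a fixed compact set. Hence $\hat\epsilon$ falls with probability at least $c$ in an interval where $p\ge c$. For the second statement, the steps from $k$ down to $k/2$ are Cauchy steps, up to probability $Ce^{-ck}$, and Eq. \ref{mix} applies. In particular $c\le\rho_N(E)\le C$.

Finally, let $B=\Lambda_n$ and let $F\ge0$ be a function of $(y_B,D_B)$. By symmetry, $\EE[D_BF]=\EE[|\partial y_B/\partial\epsilon_1|F]$. The change of variables $\epsilon_1\mapsto y_B$ gives
\begin{equation}
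\EE[D_BF]=\int dy\ \EE[p(\hat\epsilon)F]_{\eta_n=-2/y},
\label{spine}
\end{equation}
where the right side uses Eq. \ref{eta} with the indicated starting value. In particular $\EE[D_B;|y_B|\le R]\le2R\|p\|_\infty$. Together with Eq. \ref{holder}, this gives
\begin{equation}
\PP(D_B>u)\le Cu^{-c}.
\label{Dup}
\end{equation}

\subsection{Lower bound on the factors $D_n$}

We use two standard ideas from branching random walks \cite{shi}: a change of measure along one line of descent, and amplification by independent subtrees.

Let $B=\Lambda_n$ with $n$ large, and put $r=n^{3/8}$ and $k_1=\lceil n^{1/3}\rceil$. Start the chain from $\eta_n=-2/y$ with $1\le y\le2$. Consider the event that $p(\hat\epsilon)\ge c$ and that the martingale of Eq. \ref{mart}, built on $\tilde\eta_n,\dots,\tilde\eta_{k_1}$, remains in $(-r,r)$. By Eqs. \ref{strip} and \ref{pos}, its probability is at least $ce^{-Cn^{1/4}}$. We remove from it the following events:

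(a) $z_k\ne\tilde z_k$ for some $k>k_1$;

(b) $|X_k|>r$ or $D_k>e^r$ for some $k$;

(c) $\sum_{k\le k_1}|X_k|>r$.

By Eqs. \ref{expmom} and \ref{Dup}, their total probability is at most $Ce^{-cn^{1/3}}$, which is negligible in comparison. On the remaining event, $|S_k|\le Cr$ for all $k$, so $|\ln D_B|\le Cr$ by Eq. \ref{weights}. Eq. \ref{spine} with $F=D_B^{-1}1\{D_B\ge e^{-Cr}\}$ then gives
\begin{equation}
\PP(D_B\ge e^{-Cr})\ge e^{-C'r}.
\end{equation}

Now split $B$ into $2^m$ independent blocks, with $m=\lceil Kr\rceil$ and $K$ large. Except with probability $e^{-r}$, one of them has $D\ge e^{-Cr}$. Along each of the $2^m$ lines ascending from these blocks to $B$, consider the product of the factors $y^2/4$. By Eq. \ref{expmom} and a union bound, all these products exceed $e^{-K'm}$ except with probability $e^{-m}$, for $K'$ large. Eq. \ref{D} then gives $D_B\ge e^{-C''r}$. Since $\beta=2/5>3/8$, we conclude with Eq. \ref{Dup} that
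\begin{equation}
\PP(|\ln D_n|>n^\beta)\le C\exp(-cn^{3/8}).
\label{Dsmall}
\end{equation}

\section{Statistics of the critical eigenfunctions}
\label{sec_stat}

In this section, limits in law are taken under $\langle\cdot\rangle$, at a fixed admissible energy, as $N\to\infty$.

\subsection{Brownian profile}

We have $\PP(X_k\ne\tilde X_k)\le Ce^{-ck}$. By Eq. \ref{expmom}, the sum $|X_0|+\sum_{k\ge1}|X_k-\tilde X_k|$ is therefore bounded in $L^2$. Section \ref{sec_cauchy} and the invariance of Brownian motion under time reversal give $S_{\lfloor t(N-1)\rfloor}/(\sigma\sqrt N)\Rightarrow\mathcal B(t)$ under $\PP$.

The weight $p(\hat\epsilon)/\rho_N$ does not change this limit. Indeed, it is bounded, and the terms $X_k$ with $k\le N^{1/4}$ are negligible. The other terms depend only on the shells above $N^{1/4}$. Given these shells, the mean of the weight tends uniformly to $1$, by Eq. \ref{pos}.

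By Eq. \ref{Dsmall}, $\max_{n\le N}|\ln D_n|=o(\sqrt N)$ in probability. Also $1/(N+1)\le\max_nm_n\le1$. Eq. \ref{weights} thus yields, in the uniform topology on $[0,1]$,
\begin{equation}
\frac{\ln m_{\lfloor tN\rfloor}}{\sigma\sqrt N}\ \Rightarrow\ \mathcal B(t)-\max_{[0,1]}\mathcal B .
\label{brown}
\end{equation}

\subsection{Arcsine law for the size of eigenfunctions}

Let $n^*$ be the index of the heaviest shell. Brownian motion attains its maximum on $[0,1]$ at a unique time, which has L\'evy's arcsine law of Eq. \ref{arcsine}. For every $\varepsilon>0$, Eq. \ref{brown} therefore implies
\begin{equation}
\frac{n^*}N\Rightarrow A,\qquad \Big\langle\sum_{|n-n^*|>\varepsilon N}m_n\Big\rangle\to0 .
\label{conc}
\end{equation}

The size of $\psi$ can be defined without the marked site. For $0<\delta<1$, let $\ell_\delta=2^{n_\delta}$ be the size of the smallest block that carries a weight at least $\delta$. Take $\delta<\delta'<1$. By Eq. \ref{conc}, $n_\delta\le n_{\delta'}\le n^*+\varepsilon N$ with probability tending to one.

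Given $\psi$, the marked site lies in an optimal block for $\delta$ with probability at least $\delta$. When it does, Eq. \ref{conc} forces $n_\delta\ge n^*-\varepsilon N$, outside an event of vanishing probability. The event $\{n_{\delta'}-n_\delta>2\varepsilon N\}$ depends only on $\psi$, so its probability tends to zero.

The same argument for $\delta'$ shows that $n_{\delta'}<n^*-\varepsilon N$ has probability at most $1-\delta'+o(1)$. Letting $\delta'\to1$, we find $(n_\delta-n^*)/N\to0$ in probability. Hence, for every $0<\delta<1$,
\begin{equation}
\frac{\ln\ell_\delta}{\ln L}\ \Rightarrow\ A .
\label{size}
\end{equation}

\subsection{Entropy}

The mean entropy equals $\langle-\ln m_0\rangle$. By Eq. \ref{weights},
\begin{equation}
0\le-\ln m_0\le\ln(N+1)+\max_{n<N}|S_n|+\max_{n\le N}\ln_+D_n .
\end{equation}
Doob's inequality for Eq. \ref{mart}, with Eqs. \ref{expmom} and \ref{Dup}, bounds the $L^2$ norm of the right side by $C\sqrt N$. We may thus take expectations in Eq. \ref{brown} at $t=0$. Since $\EE\max\mathcal B=\sqrt{2/\pi}$,
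\begin{equation}
\Big\langle-\sum_x\psi(x)^2\ln\psi(x)^2\Big\rangle=\big(\sigma+o(1)\big)\sqrt{\frac{2\ln L}{\pi\ln2}} .
\label{entropy}
\end{equation}

\subsection{Typical weight}

A uniformly chosen site $x$ lies in shell $n=N-j$ with probability $2^{-j-1}$, so we may fix $j$. The chain rule gives
\begin{equation}
\psi(x)^2=m_n\,4^{1-n}\,\frac{D_{\{x\}}}{D_n}\prod_By_B^2,
\end{equation}
where $B$ runs over the blocks of generations $1,\dots,n-1$ that contain $x$. These $y_B$ follow Eq. \ref{chain}, after a tight number of initial steps. The logarithm of the product is thus asymptotically Gaussian with variance $\sigma^2N$.

The product depends only on shell $n$. The proof of Eq. \ref{brown} also applies given the shells $n,\dots,N$, because they only fix the tight starting value $\eta_{n-1}$. So $\ln m_n/(\sigma\sqrt N)$ is asymptotically independent of the product. Its limit $\mathcal B(1)-\max\mathcal B$ is minus the modulus of a Gaussian. With independent standard Gaussians $Z_1,Z_2$, we obtain
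\begin{equation}
\frac{\ln\psi(x)^2+2\ln L}{\sigma\sqrt N}\ \Rightarrow\ Z_1-|Z_2| .
\label{typical}
\end{equation}

\subsection{Inverse participation ratios}

For $Y_q=\sum_x|\psi(x)|^{2q}$, we have $\langle Y_q\rangle=\langle m_0^{q-1}\rangle$. We show that for $q>1$ this average is governed by the persistence of $S_n$.

Call level $k$ bad if $k=1$, if $z_k\ne\tilde z_k$, if $|\ln D_k|>k^\beta$, or if $k\le N-2$ and $|\tilde X_k|>k^\beta$. This has probability at most $C\exp(-ck^{3/8})$. Bad levels above $N/2$ can therefore be neglected.

Let $k\le N/2$, and let $U\ge1$ depend only on $\tilde\eta_k$ and on the shells up to $k$, including their $\tilde z_j$. Let $\mathcal F_k(U)$ be the event that level $k$ is bad and that
\begin{equation}
\sum_{j=k+3}^n\tilde X_j\le U+(n-k-2)^\beta\qquad\text{for }k+3\le n\le N-2 .
\end{equation}
By Eq. \ref{mix}, the law of $(\tilde\eta_j)_{j\le N-2}$ is comparable to the stationary one, for any real $\eta_N$. Given $(\tilde\eta_j)_{j\ge k+2}$, the law of $\tilde\eta_k$ is at most $C\nu$, and the shells up to $k$ are independent of all these variables. Eq. \ref{pers1} and the Cauchy--Schwarz inequality give
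\begin{equation}
\PP(\mathcal F_k(U))\le CN^{-1/2}\exp(-ck^{3/8})\,\|U\|_2 ,
\label{Fk}
\end{equation}
where the norm is computed with $\tilde\eta_k$ of law $\nu$.

\subsubsection{Upper bound}

Suppose that $m_0\ge e^{-u}$ with $u\ge1$, and let $k$ be the last bad level. Then $\eta_j=\tilde\eta_j$ for $j\ge k$, and Eq. \ref{weights} gives $S_n\le u+(n+1)^\beta$ for $k\le n<N$. Hence $\mathcal F_k(U)$ holds with $U=u+|S_k|+3(k+3)$, where $S_k$ is computed from $\eta_k=\tilde\eta_k$. By Eq. \ref{expmom}, $\|U\|_2\le C(u+k)$.

Summing Eq. \ref{Fk} over $k$ gives $\PP(m_0\ge e^{-u})\le Cu/\sqrt N$. Integrating over $u$, we obtain
\begin{equation}
\EE\,m_0^{q-1}\le C_q/\sqrt N,\qquad\text{uniformly over all real }\eta_N .
\label{iprup}
\end{equation}

\subsubsection{Lower bound}

Fix $k_0\ge n_0+2$. Let $\mathcal Q$ be the event that $\sum_{j=k_0}^n\tilde X_j\le u_0-3(n-k_0+1)^\beta$ for $k_0\le n\le N-2$. By Eq. \ref{pers2}, $\PP(\mathcal Q)\ge c/\sqrt N$, with $c$ independent of $k_0$.

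If $\mathcal Q$ holds and the last bad level $k$ exceeds $k_0$, then $\mathcal F_k(U)$ holds with $U=u_0+\sum_{j=1}^k|\tilde X_j|+2(k+2)$. For large $k_0$, Eq. \ref{Fk} shows that these cases remove at most half of the probability. So, with probability at least $c/\sqrt N$, the event $\mathcal Q$ holds, no level above $k_0$ is bad, and $X_{N-1}\le N^\beta$. This event depends only on the shells above $k_0$. On it, $|\eta_{k_0}|\le C$ and
\begin{equation}
\sum_{n>k_0}e^{S_{n-1}-S_{k_0-1}}D_n\le C .
\end{equation}
Now condition on these shells. By Eq. \ref{pos}, $p(\hat\epsilon)\ge c$ with probability at least $c$. The finitely many variables $X_0,\dots,X_{k_0-1},D_1,\dots,D_{k_0}$ are uniformly tight, so we may also require them to be bounded. Then $m_0\ge c$ by Eq. \ref{weights}.

Together with Eq. \ref{iprup}, this proves that for every $q>1$ and large $L$
\begin{equation}
\frac{c_q}{\sqrt{\ln L}}\le\langle Y_q\rangle\le\frac{C_q}{\sqrt{\ln L}} .
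\label{ipr}
\end{equation}

\section{Dynamics of wave packets}
\label{sec_dyn}

We now consider the infinite system. Let $0\le f\le1$ be a smooth non-zero function with compact support in the admissible energies. Define the wave packet and its averaged distribution by
\begin{equation}
\Psi_t=e^{-itH}f(H)|1\rangle,\qquad \Pi_T(x)=\frac2T\int_0^\infty dt\,e^{-2t/T}\,\EE|\Psi_t(x)|^2 .
\end{equation}
We cover the support of $f$ by $O(T)$ windows $J$ taken from a grid of mesh $1/T$. For large $T$, they lie in a fixed compact set $I$ of admissible energies.

\subsection{Reduction to a finite system}

The coupling between the two halves of $\Lambda_{n+1}$ has trace norm $2$. Let $\Omega$ be the difference of the evolution operators with and without this coupling. Then $\Omega$ has operator norm at most $2$ and trace norm at most $2|t|$, so ${\rm Tr}\,\Omega^\dagger\Omega\le4|t|$. By the symmetry between sites, $\EE\|\Omega|1\rangle\|^2\le2|t|2^{-n}$.

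We sum the square roots of these bounds over $n\ge N$, using the strong resolvent convergence $H_n\to H$, and write $f$ as a Fourier integral. The packet $\Psi_t^N$ built with $H_N$ then satisfies
\begin{equation}
\EE\|\Psi_t-\Psi_t^N\|^2\le C(1+t)\,2^{-N}.
\label{finite}
\end{equation}
In particular, $\Pi_T$ has total mass $\mathcal M=\lim_N\int f^2\rho_N\,dE>0$.

\subsection{Arcsine law for the transport exponent}

Take $N=\lceil\log_2T\rceil+K$, and let $R$ be a large integer. From $\Psi_t^N=\sum_je^{-itE_j}f(E_j)\psi_j(1)\psi_j$, remove the levels in windows with $\mathcal N_J>R$. By symmetry and Eq. \ref{wm}, the mean squared norm of the removed part is at most
\begin{equation}
2^{-N}\sum_J\EE[\mathcal N_J;\mathcal N_J>R]\le C\,2^K/R .
\end{equation}

Let $\chi:[0,\infty)\to[0,1]$ be Lipschitz, and let $\hat\chi$ act on shell $n$ as multiplication by $\chi(n/N)$. Put $\chi_j=\chi(n^*(\psi_j)/N)$. Applying $\hat\chi$ to the remaining part gives
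\begin{equation}
\sum_je^{-itE_j}f(E_j)\psi_j(1)\chi_j\psi_j+\sum_je^{-itE_j}r_j,\qquad r_j=f(E_j)\psi_j(1)(\hat\chi-\chi_j)\psi_j .
\end{equation}
The terms of the first sum are orthogonal. By Eqs. \ref{palm} and \ref{conc}, its mean squared norm is $\mathcal M\,\EE\chi(A)^2+o(1)+O(2^K/R)$.

The vectors $r_j$ are real, so the time average of the squared norm of the second sum is
\begin{equation}
\sum_{j,k}\frac{r_j\cdot r_k}{1+T^2(E_j-E_k)^2/4}\le CR\sum_j\|r_j\|^2 .
\end{equation}
Its expectation tends to zero, by Eqs. \ref{palm} and \ref{conc} and dominated convergence.

We let $T\to\infty$, then $R\to\infty$, and finally $K\to\infty$ in Eq. \ref{finite}. For $0<a<1$, the result is
\begin{equation}
\lim_{T\to\infty}\frac1{\mathcal M}\sum_{x\le T^a}\Pi_T(x)=\frac2\pi\arcsin\sqrt a .
\label{spread}
\end{equation}
For the box, Gaussian and Cauchy laws, almost every energy in the spectrum is admissible, and the mean spectral measure has a bounded density. Letting $f\uparrow1$ then gives Eq. \ref{spread} for the initial state $|1\rangle$ itself.

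The bulk of the distribution is thus sub-ballistic. Nevertheless, Eqs. \ref{finite} and \ref{spread} give $\sum_xx^s\,\Pi_T(x)=T^{s+o(1)}$ for $0<s<1$, so these moments look ballistic.

\subsection{Return probability}

In terms of the spectral measure $\mu^{\rm sp}$ of site $1$,
\begin{equation}
\Pi_T(1)=\EE\iint\frac{f(E)f(E')\,\mu^{\rm sp}(dE)\,\mu^{\rm sp}(dE')}{1+T^2(E-E')^2/4}.
\label{ret0}
\end{equation}
For a lower bound, take $N=\lceil2\log_2T\rceil$. By Eq. \ref{finite}, replacing $H$ by $H_N$ costs $O(T^{-1/2})$. The diagonal terms alone then contribute $\int f^2\rho_N\langle Y_2\rangle\,dE\ge c/\sqrt N$.

For an upper bound, Eq. \ref{ret0} is at most $C\,\EE\sum_J\mu^{\rm sp}(J)^2$. For $E\in J$, the Green function $G=1/(\epsilon_1-E-i/T-\Sigma)$ at the energy $E+i/T$ satisfies $\im G\ge T\mu^{\rm sp}(J)/2$. Integrating over $\epsilon_1$ gives
\begin{equation}
\Pi_T(1)\le\frac CT\int_IdE\ \EE|G|^2\le C\int_IdE\ \EE\,\frac1{1+T\im\Sigma}.
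\label{ret1}
\end{equation}

Now take $N=\lfloor\frac12\log_2T\rfloor$. The block $\Lambda_N$ is coupled to its complement only through $\varphi_{\Lambda_N}$. Eliminating the complement replaces $H_N$ by $H_N-wP_{\Lambda_N}$, where $\im w>0$ and $w$ is independent of the disorder in $\Lambda_N$. As a function of $w$, $\im\Sigma$ is non-negative and harmonic in the upper half-plane, so it dominates the Poisson integral of its boundary values. By Jensen's inequality, it suffices to bound the last expectation in Eq. \ref{ret1} uniformly over almost all real $w$.

For real $w$, $\Sigma$ is a real constant plus a diagonal resolvent element of the Hermitian matrix with site $1$ removed. Unless this matrix has an eigenvalue within $1/T$ of $E$,
\begin{equation}
1+T\im\Sigma(E+i/T)\ge\frac{1+\Sigma'(E)}2=\frac1{2m_0}.
\end{equation}
The exception has probability at most $C2^N/T$, by Eq. \ref{wm}. Eq. \ref{iprup} bounds $\EE\,m_0$ uniformly in $w$. We conclude that for large $T$
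\begin{equation}
\frac c{\sqrt{\ln T}}\le\Pi_T(1)\le\frac C{\sqrt{\ln T}} .
\label{return}
\end{equation}

\section{Weak-disorder and strong-disorder limits}
\label{sec_limits}

\subsection{Results for the Cauchy distribution}

For Cauchy disorder of center $0$ and width $W$, the flow starts at a fixed point, and
\begin{equation}
\theta(E)=\arctan\frac{2-E}W+\arctan\frac{1+E}W .
\end{equation}
At strong disorder, $\theta\simeq3/W$, and Eq. \ref{sigma} gives $\sigma^2\simeq4\pi\theta/3\simeq4\pi/W$.

At weak disorder, put $E=-1+We$ in the lower band. Then $\theta\to\pi/2+\arctan e$, so $\sigma$ has a finite non-zero limit. At the band center, $\sigma^2\to4[\Li(1/3)-\Li(-1/3)]\simeq2.70$. This makes quantitative the absence of a weak multifractality regime noted in Ref. \cite{mg}.

\subsection{Discussion}

Eqs. \ref{entropy} and \ref{ipr} imply that the information dimension $D_1$ vanishes, as do the multifractal exponents $\tau(q)$ for $q>1$. The correction of order $1/W$ to these exponents, which Ref. \cite{mg} expected by analogy with random hoppings, is therefore absent as $L\to\infty$.

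Ref. \cite{mg} also asked whether a fixed value $\alpha_{typ}=2$ is compatible with the multifractal symmetry of Ref. \cite{mfme}. That symmetry requires $\alpha_{typ}+D_1=2$, and this relation does hold.

The approach to the limit is very slow. As a rough indication, differentiating the leading term of Eq. \ref{entropy} with respect to $\ln L$ gives an apparent dimension $\sigma/(\ln2\,\sqrt{2\pi N})$. This is about $0.3$ for $N=10$ and $\theta=\pi/2$. The value $D_1\simeq0.15$ reported in Ref. \cite{mg} for box disorder and $N\le12$ is of that order.

\section{Conclusion}
\label{sec_concl}

We have proved that the Cauchy fixed points of the alternating Dyson model attract a large class of disorder distributions, including the box law. Seen from a site drawn according to its weight, an eigenfunction is the exponential of a walk without drift, with one step per generation. The position of the maximum of this walk gives the arcsine laws for the size of eigenfunctions and for transport. The height of the maximum gives the entropy. The persistence probability gives the inverse participation ratios and the return probability.

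Several questions are not settled here. The amplitudes in Eqs. \ref{ipr} and \ref{return} are only bounded. The dynamical results are averaged over time and disorder, and it would be interesting to know whether Eq. \ref{spread} holds in a single sample. Finally, we have not treated the level statistics, the moments with $q<1$, or disorder without a density.

\end{document}
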